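\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introgrowth}{Theorem \ref{thm:growth}}
\newtheorem*{introlang}{Theorem \ref{thm:automaton} and Corollary \ref{cor:EDT0L}}

\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mbM}{\mathbb{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bfm}{\mathbf{m}}

\title[Equations in virtually abelian groups: short proofs]
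{Equations in virtually abelian groups:\\ short proofs for languages and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evetts and Levine proved that the solution set of a system of equations in a
virtually abelian group has rational growth series for every finite weighted
generating set, and that its normal forms make up an EDT0L language. We give
short, self-contained proofs of both results. The growth argument rests on one
observation: translating a lattice polyhedron changes it only by finitely many
polyhedra of smaller rank. The same argument gives Nakamura's theorem that the
multivariate growth series is rational.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{equation} in a group $G$ is a condition $w=1$, where $w$ is a product
of constants from $G$ and of unknowns $X_1,\ldots,X_n$ and their inverses. The
tuples in $G^n$ that satisfy a system of equations form an \emph{algebraic
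set}. Makanin \cite{Makanin} showed how to decide whether such a set is empty
when $G$ is free, and Ciobanu, Diekert and Elder \cite{CDE} later described the
whole set as an EDT0L language. Evetts and Levine \cite{EL} studied algebraic
sets in finitely generated virtually abelian groups, both as languages and
through their growth. The purpose of this paper is to give simpler proofs of
their theorems.

Section \ref{sec:languages} treats the languages. We first observe that an
algebraic set is a finite union of cosets of free abelian subgroups of $G^n$.
This takes a few lines, and replaces the reduction in \cite{EL} to twisted
equations and then to matrices. The following result of \cite{EL} is then a
direct application of Dickson's lemma.

\begin{introlang}
The solution language of a system of equations in a finitely generated
virtually abelian group is accepted by a multivariable finite-state automaton.
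The $\#$-joined solution language is EDT0L.
\end{introlang}

Growth with respect to an arbitrary generating set is harder, since the
natural normal forms need not be geodesic. Benson \cite{Benson} proved that the
growth series of the whole group is rational, and Evetts \cite{Evetts} did the
same for the relative growth of subgroups. Our main concern is the next
theorem, proved in Section \ref{sec:growth}. The univariate case is
\cite[Theorem 4.3]{EL}. The multivariate series was shown to be holonomic in
\cite{EL}, where its rationality was conjectured; Nakamura \cite{Nakamura}
proved the conjecture.

\begin{introgrowth}
Let $G$ be a finitely generated virtually abelian group. For every finite
weighted generating set, the univariate and multivariate growth series of every
algebraic set of $G$ are rational.
\end{introgrowth}

The proof in \cite{EL}, like its extension to rational subsets by Ciobanu and
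Evetts \cite{CE}, depends on Benson's construction of a polyhedral set of
unique geodesic representatives. Nakamura's proof avoids this construction, and
is the closest to ours. It has four inputs:
\begin{enumerate}
\item a decomposition of the set of pairs $(g,m)$ with $\|g\|\leq m$ into
finitely generated modules over monoids of cycles, due to Nakamura, Sakamoto,
Mase and Nakagawa \cite{NSMN};
\item finite generation of intersections of such monoids and modules;
\item the Hilbert--Serre theorem;
\item the structure theorem for algebraic sets from \cite{EL}, together with
the decomposition of polyhedral sets into disjoint linear sets \cite{CE,ES}.
\end{enumerate}
For the whole group, Kopczy\'nski \cite{Kopczynski} counts the same pairs by
quoting Parikh's theorem and the unambiguous decomposition of semilinear sets
\cite{ES}.

We keep from \cite{NSMN,Nakamura} the idea of counting the pairs $(g,m)$ by
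inclusion--exclusion, but need none of the results just listed. Their place is
taken by Lemma \ref{lem:boundary}: the points that leave a polyhedron when it
is translated by a vector $v$ form finitely many polyhedra of smaller rank. We
use this twice. Taking $v$ in the kernel of a projection disposes of the many
words that represent one element. Taking $v$ of non-zero weight gives a
recurrence for the growth series. The only theorem quoted in the argument is
Euler's criterion for traversing the edges of a graph.

The individual devices have precedents, and it is their combination that we
offer as a simplification. Lemma \ref{lem:image} and Proposition
\ref{prop:series} are known facts about Presburger sets (see
\cite{Benson,Woods}). Our proof of the first moves a witness to the boundary,
as in Cooper's quantifier elimination \cite{Cooper}. Our proof of the second
resembles the usual induction for Hilbert series, and Sam's proof of Ehrhart's
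theorem by translating simplices \cite{Sam}. Describing walks by flows is
standard in automata theory \cite{SSMH}, and the calculation in Lemma
\ref{lem:coset} is the product rule for Fox derivatives \cite{Fox}.

\section{Preliminaries}\label{sec:prelim}

\begin{ntn}
Throughout, $G$ is a finitely generated virtually abelian group, $A\cong\Z^k$
is a normal subgroup of finite index with basis $a_1,\ldots,a_k$, and $T$ is a
transversal for $A$. We assume $k\geq1$, as there is nothing to prove for
finite groups. We identify $A^n$ with $\Z^{kn}$.

We write $\N=\{0,1,2,\ldots\}$, and $\bz^{\bfm}=z_1^{m_1}\cdots z_n^{m_n}$ for
$\bfm\in\Z^n$. A power series is \emph{rational} if it lies in the subfield
$\Q(z_1,\ldots,z_n)$ of the field of fractions of $\Q[[z_1,\ldots,z_n]]$.
\end{ntn}

\subsection{Polyhedral sets}
The sets defined here are those of Benson \cite{Benson}, presented in a form
suited to induction. We prove everything that we need about them.

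\begin{dfn}
Let $L$ be a coset of a subgroup $K\leq\Z^d$. A function $\ell\colon L\to\Z$ is
\emph{affine} if there is a homomorphism $\ell'\colon K\to\Z$ with
$\ell(x+v)=\ell(x)+\ell'(v)$ for all $x\in L$ and $v\in K$. A \emph{polyhedron}
is a set given in the form
\begin{equation}\label{eq:polyhedron}
P=\{x\in L\mid \ell_1(x)\geq0,\ \ldots,\ \ell_s(x)\geq0\},
\end{equation}
with $s\geq0$ and each $\ell_i$ affine. We regard the description as part of
the data, and define the \emph{rank} of $P$ to be the rank of $K$. A
\emph{polyhedral set} is a finite union of polyhedra.
\end{dfn}

The empty set is a polyhedron, and a non-empty intersection of cosets is a
coset. Hence finite intersections and Cartesian products of polyhedra are
polyhedra, and the same operations preserve polyhedral sets.

\begin{lem}\label{lem:boundary}
Let $P$ be as in \eqref{eq:polyhedron}, and let $v\in K$. Then
\[
\partial_vP=\{x\in P\mid x-v\notin P\}
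\]
is a finite disjoint union of polyhedra of smaller rank than $P$.
\end{lem}

\begin{proof}
A point $x\in P$ lies in $\partial_vP$ exactly when $\ell_i(x-v)<0$ for some
$i$. Sort these points by the least such $i$ and by the value $j=\ell_i(x)$.
Since $0\leq j<\ell_i'(v)$, only finitely many pairs $(i,j)$ occur, and
$\ell_i'\neq0$ for each of them. For such a pair,
$\{x\in L\mid\ell_i(x)=j\}$ is a coset of $\ker\ell_i'$, which has smaller rank
than $K$. The points belonging to the pair are cut out of this coset by the
inequalities of $P$, together with $\ell_r(x-v)\geq0$ for $r<i$.
\end{proof}

The first application is to projections.

\begin{lem}\label{lem:image}
If $P\subseteq\N^d$ is a polyhedron and $f\colon\Z^d\to\Z^e$ is a homomorphism,
then $f(P)$ is a polyhedral set.
\end{lem}

\begin{proof}
We use induction on the rank. If $f$ is injective on $K$, as it is in rank $0$,
then it maps $L$ bijectively to the coset $f(L)$. In this case $f(P)$ is the
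polyhedron defined by the affine functions $\ell_i\circ(f|_L)^{-1}$.

Otherwise choose a non-zero $v\in K$ with $f(v)=0$. Changing its sign if
necessary, we may assume that $v$ has a positive coordinate. For any $x\in P$,
the sequence $x,\ x-v,\ x-2v,\ \ldots$ eventually leaves $\N^d$, so it contains
a point of $\partial_vP$. Thus $f(P)=f(\partial_vP)$, and Lemma
\ref{lem:boundary} completes the induction.
\end{proof}

The second application is to counting.

\begin{proposition}\label{prop:series}
Let $Y\subseteq\Z^d$ be a polyhedral set, and let $\omega\colon\Z^d\to\Z^n$ be a
homomorphism whose restriction to $Y$ is finite-to-one and takes values in
$\N^n$. Then $F_Y=\sum_{x\in Y}\bz^{\omega(x)}$ is rational.
\end{proposition}

\begin{proof}
The conditions on $\omega$ pass to subsets of $Y$. By inclusion--exclusion we
may therefore assume that $Y$ is a polyhedron $P$, and we use induction on its
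rank. If $\omega(K)=0$, as happens in rank $0$, then $\omega$ is constant on
$P$. So $P$ is finite and $F_P$ is a polynomial.

Otherwise choose $v\in K$ with $\omega(v)\neq0$. Adding $v$ is a bijection from
$P\setminus\partial_{-v}P$ to $P\setminus\partial_vP$. Hence
$\bz^{\omega(v)}(F_P-F_{\partial_{-v}P})=F_P-F_{\partial_vP}$, that is,
\[
\bigl(1-\bz^{\omega(v)}\bigr)F_P
=F_{\partial_vP}-\bz^{\omega(v)}F_{\partial_{-v}P}.
\]
The right-hand side is rational by Lemma \ref{lem:boundary} and induction, and
$1-\bz^{\omega(v)}$ is a non-zero rational function.
\end{proof}

\subsection{Equations}

\begin{dfn}
A \emph{system of equations} in $n$ variables is a subset $\mathcal E$ of the
free product of $G$ with the free group on $X_1,\ldots,X_n$. For an element $w$
of this free product and $\bg\in G^n$, let $w(\bg)\in G$ be the result of
substituting $g_i$ for each $X_i$. The \emph{algebraic set} of $\mathcal E$ is
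\[
V=\{\bg\in G^n\mid w(\bg)=1\text{ for all }w\in\mathcal E\}.
\]
For $\bt\in T^n$ we put $V_\bt=\{\bh\in A^n\mid\bh\bt\in V\}$, where
$\bh\bt=(h_1t_1,\ldots,h_nt_n)$.
\end{dfn}

\subsection{Automata and EDT0L languages}

\begin{dfn}
An \emph{$N$-variable finite-state automaton} over an alphabet $\Sigma$ is a
finite directed graph with a start state and a set of accept states, whose
edges are labelled by $N$-tuples of words having at most one non-empty entry.
It accepts the entrywise products of the labels along paths from the start
state to accept states.
\end{dfn}

We may allow arbitrary tuples as labels, since an edge can be subdivided into
$N$ edges that write one entry each.

\begin{dfn}
Let $C\supseteq\Sigma$ be a finite alphabet, let $u\in C^*$, and take a finite
automaton whose edges are labelled by endomorphisms of $C^*$. Each accepting
path produces a word, by applying its labels to $u$ in order. If all of these
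words lie in $\Sigma^*$, the language they form is called \emph{EDT0L}.
\end{dfn}

\subsection{Languages of solutions}

\begin{dfn}\label{def:languages}
Let $\Sigma=\{a_1^{\pm1},\ldots,a_k^{\pm1}\}\sqcup T$. The \emph{normal form} of
an element of $G$ is the unique word $a_1^{x_1}\cdots a_k^{x_k}t$ representing
it, with $x_j\in\Z$ and $t\in T$. Its $k$ \emph{blocks} are
$a_1^{x_1},\ \ldots,\ a_{k-1}^{x_{k-1}},\ a_k^{x_k}t$.

Let $V\subseteq G^n$ be an algebraic set. Its \emph{multivariable solution
language} consists of the $kn$-tuples that list the blocks of $g_1,\ldots,g_n$,
for $\bg\in V$. Its \emph{$\#$-joined solution language} consists of the words
$u_1\#\cdots\#u_n$, where $\bg\in V$ and $u_i$ is the normal form of $g_i$.
\end{dfn}

The automata constructed in \cite[Lemma 3.5]{EL} also have $kn$ entries. The
statement of \cite[Theorem 3.12]{EL} speaks of $n$ entries, but Remark
\ref{rmk:blocks} shows that it has to be read in terms of blocks.

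\section{Solution languages in virtually abelian groups}\label{sec:languages}

The following lemma contains all that we use about equations, here and in
Section \ref{sec:growth}.

\begin{lem}\label{lem:coset}
If $V\subseteq G^n$ is an algebraic set and $\bt\in T^n$, then $V_\bt$ is empty
or a coset of a subgroup of $A^n$.
\end{lem}

\begin{proof}
We claim that for each $w$ there is a homomorphism $\lambda_w\colon A^n\to A$
such that
\[
w(\bh\bt)=\lambda_w(\bh)\,w(\bt)\qquad\text{for all }\bh\in A^n.
\]
When $w$ is a constant, $X_i$ or $X_i^{-1}$, take $\lambda_w(\bh)$ to be $1$,
$h_i$ or $t_i^{-1}h_i^{-1}t_i$ respectively. For a product, take
\[
\lambda_{uw}(\bh)=\lambda_u(\bh)\cdot u(\bt)\,\lambda_w(\bh)\,u(\bt)^{-1}.
\]
These maps are homomorphisms because $A$ is abelian and normal, so the claim
holds. The equation $w(\bh\bt)=1$ now reads $\lambda_w(\bh)=w(\bt)^{-1}$. Thus
$V_\bt$ is an intersection of fibres of homomorphisms.
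\end{proof}

Recall Dickson's lemma \cite{Dickson}: every subset of $\N^d$ has finitely many
minimal elements in the coordinatewise order.

\begin{theorem}\label{thm:automaton}
The multivariable solution language of any system of equations in $G$ is
accepted by a multivariable finite-state automaton.
\end{theorem}

\begin{proof}
For $x=(x_{ij})\in\Z^{kn}$, let $[x]$ be the tuple of words with $a_j^{x_{ij}}$
in position $(i,j)$. For $\bt\in T^n$, let $[\bt]$ have $t_i$ in position
$(i,k)$ for each $i$, and empty words elsewhere. The solution language consists
of the products $[x][\bt]$ with $x\in V_\bt$.

Fix $\bt$ such that $V_\bt$ is non-empty, and so is a coset of a subgroup $K$.
Fix also a closed orthant $O\cong\N^{kn}$ of $\Z^{kn}$, ordered by $x\preceq y$
if $y-x\in O$. Let $M$ and $D$ be the finite sets of minimal elements of
$V_\bt\cap O$ and of $(K\cap O)\setminus\{0\}$ respectively. Every point of
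$V_\bt\cap O$ is a point of $M$ plus a point of $K\cap O$, and the latter can be
reduced to $0$ within $K\cap O$ by repeatedly subtracting elements of $D$.
Hence $V_\bt\cap O$ is exactly the set of sums
\[
y+v_1+\cdots+v_r\qquad(y\in M,\ r\geq0,\ v_1,\ldots,v_r\in D).
\]
There is no cancellation within an orthant, so the tuple of words for this sum
is $[y][v_1]\cdots[v_r]$.

Take a start state, an accept state, and one further state for each pair
$(\bt,O)$ as above. Give this state an edge from the start state labelled $[y]$
for each $y\in M$, a loop labelled $[v]$ for each $v\in D$, and an edge to the
accept state labelled $[\bt]$. The resulting automaton accepts the solution
language.
\end{proof}

The passage to EDT0L languages follows \cite[Lemma 2.20]{EL}.

\begin{cor}\label{cor:EDT0L}
The $\#$-joined solution language of any system of equations in $G$ is EDT0L.
\end{cor}

\begin{proof}
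Adjoin letters $Z_{ij}$ to $\Sigma\cup\{\#\}$, and start from the word
$Z_{11}\cdots Z_{1k}\#\cdots\#Z_{n1}\cdots Z_{nk}$. In the automaton above,
replace each label $(u_{ij})$ by the endomorphism that sends every $Z_{ij}$ to
$u_{ij}Z_{ij}$ and fixes the other letters. Append a final edge that erases all
the $Z_{ij}$. Each accepting path then writes the blocks of its solution in the
required places.
\end{proof}

We also recover \cite[Proposition 3.17]{EL}.

\begin{proposition}
The $\#$-joined solution language of any system of equations in $G$ has
rational growth series.
\end{proposition}

\begin{proof}
The word for $x\in V_\bt$ has length $2n-1+\sum|x_{ij}|$. Split each $V_\bt$
into disjoint polyhedra by imposing either $x_{ij}\geq0$ or $x_{ij}\leq-1$ on
every coordinate. On each piece $\sum|x_{ij}|$ agrees with a homomorphism, so
Proposition \ref{prop:series} applies.
\end{proof}

\begin{rmk}\label{rmk:blocks}
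One entry for each unknown would not suffice in Theorem \ref{thm:automaton},
however $A$, its basis and $T$ were chosen. Let $G=\Z^2\rtimes\langle r\rangle$,
where $r$ has order $4$ and acts as a quarter turn. Elements outside $\Z^2$ have
finite order, so $A\leq\Z^2$. Write $ra_1r^{-1}=a_1^\alpha a_2^\gamma$, and note
that $\gamma\neq0$. Suppose that a $2$-variable automaton accepted the pairs of
normal forms solving $X_2=X_1^{1-\alpha}rX_1r^{-1}$. Restrict the first entry to
the regular language $a_1^*t$, where $t\in T\cap A$, and then erase that entry.
This would give a regular language of the form
$\{a_1^{i+c}a_2^{\gamma i+c'}t\mid i\geq0\}$, contradicting the pumping lemma.
\end{rmk}

\section{Relative growth of algebraic sets}\label{sec:growth}

Let $S$ be any finite set that generates $G$ as a monoid, and give each
$s\in S$ a positive integer weight $\|s\|$. A group generating set is covered by
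adjoining inverses.

\begin{dfn}
The weight of a word over $S$ is the sum of the weights of its letters, and
$\|g\|$ is the least weight of a word representing $g\in G$. The
\emph{univariate} and \emph{multivariate growth series} of $V\subseteq G^n$ are
\[
\mbS_V(z)=\sum_{\bg\in V}z^{\|g_1\|+\cdots+\|g_n\|},\qquad
\mbM_V(\bz)=\sum_{\bg\in V}z_1^{\|g_1\|}\cdots z_n^{\|g_n\|}.
\]
\end{dfn}

\begin{theorem}\label{thm:growth}
For every algebraic set $V\subseteq G^n$ and every finite weighted generating
set $S$, the series $\mbS_V(z)$ and $\mbM_V(\bz)$ are rational.
\end{theorem}

Neither series depends on $T$, so we assume from now on that $1\in T$.

\subsection{Balls in virtually abelian groups}
We use Euler's theorem in its directed form (see \cite[Chapter 1]{BG}). Let $o$
and $t$ be vertices, possibly equal, of a finite directed graph, in which loops
and parallel edges are allowed. There is a walk from $o$ to $t$ that uses every
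edge exactly once if and only if
\begin{enumerate}
\item[(E1)] at each vertex $q$, the in-degree minus the out-degree is
$\delta_{qt}-\delta_{qo}$, where $\delta$ is the Kronecker symbol; and
\item[(E2)] when directions are ignored, every edge lies in the connected
component of $o$.
\end{enumerate}

\begin{lem}\label{lem:ball}
For each $t\in T$, the set $B_t=\{(h,m)\in A\times\Z\mid\|ht\|\leq m\}$ is
polyhedral.
\end{lem}

\begin{proof}
Form the graph with vertex set $T$ and edge set $E=T\times S$, as follows. For
$e=(q,s)$, write $qs=c_eq'$ with $c_e\in A$ and $q'\in T$. The edge $e$ runs
from $q$ to $q'$, and has weight $\|e\|=\|s\|$. Words over $S$ correspond to
walks starting at $1$. If such a walk ends at $q$ and uses each edge $e$ exactly
$x_e$ times, then its word has weight $\sum x_e\|e\|$ and, by induction on its
length, represents $\bigl(\prod c_e^{x_e}\bigr)q$.

Let $W\subseteq\N^E$ be the set of vectors $(x_e)$ arising from walks that end
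at $t$. Then $B_t$ is the image of $W\times\N$ under the homomorphism
\[
\Z^E\times\Z\to A\times\Z,\qquad
(x,y)\mapsto\Bigl(\prod_{e}c_e^{x_e},\ y+\sum_{e}x_e\|e\|\Bigr).
\]
By Lemma \ref{lem:image}, it is enough to show that $W$ is polyhedral.

A vector $x\in\N^E$ lies in $W$ exactly when the graph with $x_e$ copies of each
edge $e$ satisfies (E1) and (E2) with $o=1$. Condition (E1) is a system of
linear equations in $x$. Condition (E2) depends only on the support $U$ of $x$.
So $W$ is the union, over the finitely many $U\subseteq E$ satisfying (E2), of
the polyhedra defined by (E1), by $x_e\geq1$ for $e\in U$, and by $x_e=0$ for
$e\notin U$.
\end{proof}

\subsection{Growth series of algebraic sets}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Lemmas \ref{lem:coset} and \ref{lem:ball}, for each $\bt\in T^n$ the set
\[
Y_\bt=\{(\bh,\bfm)\in A^n\times\Z^n\mid
\bh\in V_\bt\text{ and }(h_i,m_i)\in B_{t_i}\text{ for all }i\}
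\]
is the intersection of two products of polyhedral sets, and is therefore
polyhedral. The map $\omega(\bh,\bfm)=\bfm$ sends $Y_\bt$ into $\N^n$, and it is
finite-to-one there because balls in $G$ are finite. By Proposition
\ref{prop:series}, the series
\[
\sum_{\bt\in T^n}F_{Y_\bt}
=\sum_{\bg\in V}\ \prod_{i=1}^n\ \sum_{m_i\geq\|g_i\|}z_i^{m_i}
=\frac{\mbM_V(\bz)}{(1-z_1)\cdots(1-z_n)}
\]
is rational, and hence so is $\mbM_V(\bz)$. Taking
$\omega(\bh,\bfm)=m_1+\cdots+m_n$ instead shows that $\mbS_V(z)/(1-z)^n$ is
rational, and hence so is $\mbS_V(z)$.
\end{proof}

Rational functions are holonomic, so this includes \cite[Corollary 4.21]{EL}.
The empty system in one variable gives Benson's theorem.

\section{Further work}

The proof of Theorem \ref{thm:growth} uses only that each $V_\bt$ is
polyhedral, so it applies unchanged to the coset-wise polyhedral sets of
\cite{EL}. We have not considered the separate question of complexity, for
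which \cite[Proposition 3.15]{EL} gives a construction of the automata in
non-deterministic quadratic space. The recurrence in Proposition
\ref{prop:series} is explicit, and it would be interesting to know what bounds
it yields on the degrees of the numerator and denominator of $\mbS_V(z)$.

\end{document}
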